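\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Op}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Minimal UPE systems are mixing]{A short proof that minimal systems with uniformly positive entropy are mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal system with uniformly positive entropy of order two is topologically mixing, by a recent theorem of Zhang and Zhou. We give a short proof from the definitions. It uses no invariant measures, entropy pairs or Baire category. Of multiple recurrence it needs only the three-term case, which is proved in a few lines. Invertibility is not assumed. The same argument gives the characterizations of mixing in minimal systems by distances between open sets, by binary-cover complexity and by $\Delta^*$-transitivity.
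\end{abstract}
\maketitle

\section{Introduction}

Blanchard \cite{B92} proposed uniformly positive entropy (UPE) as a topological counterpart of the Kolmogorov property. A system has UPE if each cover by two non-dense open sets has positive entropy. Such a system is weakly mixing \cite{B92}, and even mildly mixing \cite{HY06}, but it need not be mixing \cite{B92}.

Glasner and Weiss \cite{GW94} constructed minimal systems with UPE and asked whether minimality and UPE together force mixing. Huang, Shao and Ye \cite{HSY05} proved this under the stronger hypothesis of UPE of all orders, and Huang, Li and Ye \cite{HLY12} gave a topological proof of that result. Zhang and Zhou \cite[Theorem~1.1]{ZZ26} recently settled the question.

\begin{thm}[Zhang--Zhou]\label{thm:upe}
If a minimal system has uniformly positive entropy, then it is topologically mixing.
\end{thm}

Here a system $(X,T)$ is a continuous self-map $T$ of a nonempty compact metric space $X$, not necessarily invertible. It is minimal if all forward orbits are dense. We write $\N_0=\{0,1,2,\ldots\}$, and $\Op$ denotes the family of nonempty open subsets of $X$.

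The purpose of this note is to give a short, self-contained proof of Theorem~\ref{thm:upe}. Let $T$ be a minimal homeomorphism and, for $U\in\Op$, let $U^*$ be the limit of the sets $T^nU$ along a fixed ultrafilter. The main point is that if any two of the sets $U^*$ meet, then they all equal $X$. Lemma~\ref{lem:key} shows that nonempty closed sets $\Phi(U,V)\subset U^*\cap V^*$, depending monotonically and equivariantly on $(U,V)$, must meet every $W^*$. Applying it successively to
\[
\Phi_m(U,V)=V^*\cap U^*\cap T^{-1}U^*\cap\cdots\cap T^{-m}U^*,
\]
we find that $U^*$ contains a forward orbit, so $U^*=X$. Hence a minimal system which is not mixing has two open sets whose preimages lie in two fixed disjoint closed sets at infinitely many times. A counting argument then produces a cover of zero entropy.

The plan of passing from pairwise intersections of limit sets to all finite intersections is due to Zhang and Zhou. From \cite[Section~3]{ZZ26} we also take the derivation of weak mixing, the idea of shrinking open sets and transporting an intersection by $T^n$, and the idea of pairing a point with its translate by $T^d$. The simplification lies in three places.
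\begin{itemize}
\item The proof in \cite{ZZ26} uses limit sets of points, the residual set of their continuity points, and a passage to the limit through nested families of open sets \cite[Lemmas~3.1 and~3.2]{ZZ26}. We use limit sets of open sets, and replace these arguments by minimizing a finite count twice.
\item The induction in \cite{ZZ26} increases the number of variables, and so requires the density of progressions $(x,T^dx,\ldots,T^{sd}x)$ of every length \cite{G94,KO12}. Our induction keeps two variables, so three-term progressions suffice (Lemma~\ref{lem:midpoint}).
\item Entropy enters \cite{ZZ26} through the ergodic-theoretic theorem of Blanchard, Host and Ruette on asymptotic pairs \cite{BHR02}, or alternatively through \cite[Theorem~7.1]{HLY12}. We follow the second route, but need only a weak form of that result, which has a one-paragraph proof (Lemma~\ref{lem:entropy}).
\end{itemize}

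The argument also gives the general criterion \cite[Theorem~1.2]{ZZ26}. Let $A\subset\N_0$ be infinite. A system is \emph{mixing along $A$} if, for all $U,V\in\Op$, the set
\[
N(U,V)=\{n\in\N_0:T^nU\cap V\ne\varnothing\}
\]
contains all but finitely many elements of $A$; mixing is the case $A=\N_0$. A system is \emph{$\Delta^*$-transitive} if each $N(U,V)$ meets $\{c-b:b,c\in B,\ b<c\}$ for each infinite $B\subset\N_0$, and \emph{$\Delta^*$-mixing} if $T\times T$ has this property. A cover by two non-dense open sets is called a \emph{standard binary cover}. For such a cover $\alpha$ and a nonempty finite $F\subset\N_0$, let $c_\alpha(F)$ be the smallest size of a subcover of $\bigvee_{n\in F}T^{-n}\alpha$.

\begin{thm}[Zhang--Zhou]\label{thm:criterion}
For a minimal system $(X,T)$ and an infinite $A\subset\N_0$, the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is mixing along $A$.
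\item $\dist(T^nU,T^nV)\to0$ as $n\to\infty$ in $A$, for all $U,V\in\Op$.
\item For each standard binary cover $\alpha$ and each infinite $S\subset A$, the function $c_\alpha$ is unbounded on the finite subsets of $S$.
\end{enumerate}
For $A=\N_0$, one may add:
\begin{enumerate}
\setcounter{enumi}{3}
\item $(X,T)$ is $\Delta^*$-transitive.
\item $(X,T)$ is $\Delta^*$-mixing.
\end{enumerate}
If \textup{(1)} fails, then some standard binary cover $\alpha$ has $c_\alpha(F)=2$ for all nonempty finite subsets $F$ of some infinite $B\subset A$.
\end{thm}

Section~\ref{sec:preliminaries} contains the definitions and the lemma on three-term progressions. The main argument is in Section~\ref{sec:mixing}. Both theorems are deduced from it in Section~\ref{sec:binary}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basic definitions}
A minimal map is onto, and the inverse of a minimal homeomorphism is minimal. If $T$ is minimal and $W\in\Op$, then finitely many of the sets $T^{-k}W$, $k\ge0$, cover $X$. A system is \emph{weakly mixing} if
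\[
N(U_1,V_1)\cap N(U_2,V_2)\ne\varnothing\qquad(U_1,U_2,V_1,V_2\in\Op).
\]
The entropy of a standard binary cover $\alpha$ is
\[
h(T,\alpha)=\lim_{\ell\to\infty}\frac1\ell\log c_\alpha(\{0,\ldots,\ell-1\}),
\]
and UPE means that $h(T,\alpha)>0$ for every such $\alpha$. Directly from its definition, $c_\alpha$ is monotone under inclusion and satisfies
\begin{equation}\label{eq:submult}
c_\alpha(F\cup F')\le c_\alpha(F)\,c_\alpha(F'),\qquad
c_\alpha(t+F)\le c_\alpha(F)\quad(t\ge0).
\end{equation}

\subsection{Three-term progressions}
The next lemma is a special case of a theorem of Glasner \cite{G94}; see \cite{HSY16,G26} for other proofs. We prove it directly.

\begin{lem}\label{lem:midpoint}
Let $T$ be a minimal weakly mixing homeomorphism. For all $U,V,W\in\Op$ there is $d\in\Z$ with $W\cap T^dU\cap T^{-d}V\ne\varnothing$.
\end{lem}

\begin{proof}
We must show that the set
\[
M(U,V)=\overline{\bigcup_{d\in\Z}\bigl(T^dU\cap T^{-d}V\bigr)}
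\]
equals $X$. Since $N(U,V)$ meets $N(TU,V)$, it contains two consecutive integers, and hence an even integer $2d$. Thus $M(U,V)\ne\varnothing$. Given also $U',V'\in\Op$, take $e\in N(U',U)\cap N(V,V')$. Then $U\cap T^eU'$ and $V\cap T^{-e}V'$ belong to $\Op$, and
\[
M(U\cap T^eU',\,V\cap T^{-e}V')\subset M(U,V)\cap M(U',V').
\]
By compactness, the intersection of all the sets $M(U,V)$ is nonempty. It is closed, and it is invariant because $TM(U,V)=M(TU,TV)$. So it is $X$.
\end{proof}

\subsection{Natural extensions}\label{sec:extension}
The natural extension of a minimal system $(X,T)$ is the space $\widehat X$ of sequences $(x_m)_{m\ge0}$ in $X$ with $Tx_{m+1}=x_m$, together with the homeomorphism $\widehat T$ that applies $T$ in each coordinate. The coordinate maps $\pi_m:\widehat X\to X$ are onto and satisfy $\pi_m\widehat T=T\pi_m$ and $\pi_m=T\pi_{m+1}$. We need two standard facts.
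\begin{enumerate}
\item[(E1)] A nonempty open subset of $\widehat X$ contains, for each large $m$, a set $\pi_m^{-1}U$ with $U\in\Op$.
\item[(E2)] Two disjoint closed subsets of $\widehat X$ have disjoint images under $\pi_m$ for each large $m$.
\end{enumerate}
The first holds because $x_0,\ldots,x_m$ are continuous functions of $x_m$. The second holds because the compact sets $\{(x,y)\in\widehat X^2:x_m=y_m\}$ decrease to the diagonal. By (E1), the natural extension is minimal.

\section{Mixing}\label{sec:mixing}

\subsection{Limits of open sets}
In this subsection $T$ is a minimal homeomorphism and $p$ is a nonprincipal ultrafilter on $\N_0$. A statement holds \emph{for most $n$} if the set of $n$ for which it holds belongs to $p$. For $U\in\Op$, put
\[
U^*=\{x\in X:\text{each neighborhood of $x$ meets $T^nU$ for most $n$}\}.
\]
This is the classical circle operation $p\circ\overline U$; see \cite{EGS75}. We use only the following properties.

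\begin{lem}\label{lem:limits}
The set $U^*$ is closed, increases with $U$, and satisfies $(T^kU)^*=T^kU^*$ for $k\in\Z$. Moreover:
\begin{enumerate}
\item If an open set meets $U^*$, then it meets $T^nU$ for most $n$.
\item If a closed set meets $T^nU$ for most $n$, then it meets $U^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Everything except (2) is immediate from the definition. Since $p$ is an ultrafilter, each point outside $U^*$ has a neighborhood which misses $T^nU$ for most $n$. A closed set disjoint from $U^*$ is covered by finitely many such neighborhoods, so it too misses $T^nU$ for most $n$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:key}
Suppose that $T$ is weakly mixing. Let $\Phi$ assign to each pair $U,V\in\Op$ a nonempty closed set $\Phi(U,V)\subset U^*\cap V^*$. Assume that $\Phi(U,V)$ increases with $U$ and with $V$, and that
\[
\Phi(T^kU,T^kV)=T^k\Phi(U,V)\qquad(k\in\Z).
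\]
Then $\Phi(U,V)\cap W^*\ne\varnothing$ for all $U,V,W\in\Op$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:midpoint}, we may shrink $W$ so that
\[
W\subset T^dU\cap T^{-d}V
\]
for some $d\in\Z$. Take a finite $J\subset\Z$ with $X=\bigcup_{k\in J}T^kW$. We make two choices in turn.
\begin{enumerate}
\item[(a)] Choose $O\in\Op$ so that $O^*$ meets as few as possible of the sets $T^kW$ and $T^{k-d}W$, $k\in J$.
\item[(b)] Choose nonempty open $P,Q\subset O$ so that $\Phi(P,T^dQ)$ meets as few as possible of the sets $T^kW$, $k\in J$.
\end{enumerate}
In each case, by monotonicity, exactly the same sets are met if the chosen open sets are replaced by nonempty open subsets.

Since $\Phi(P,T^dQ)$ is nonempty, it meets $T^kW$ for some $k\in J$. As $\Phi(P,T^dQ)\subset O^*\cap T^dO^*$, the set $O^*$ meets both $T^kW$ and $T^{k-d}W$. By (a), so do $P^*$ and $Q^*$. In particular,
\[
P^*\text{ meets }T^{k-d}W\subset T^kU,\qquad
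Q^*\text{ meets }T^kW\subset T^{k-d}V.
\]
By Lemma~\ref{lem:limits}(1), for most $n$ the open sets
\[
P_n=P\cap T^{k-n}U,\qquad Q_n=Q\cap T^{k-d-n}V
\]
are both nonempty. For these $n$, choice (b) shows that $T^kW$ meets
\[
\Phi(P_n,T^dQ_n)\subset\Phi(T^{k-n}U,T^{k-n}V)=T^{k-n}\Phi(U,V).
\]
Thus $T^nW$ meets $\Phi(U,V)$ for most $n$, and Lemma~\ref{lem:limits}(2) finishes the proof.
\end{proof}

\begin{prop}\label{prop:full}
If $U^*\cap V^*\ne\varnothing$ for all $U,V\in\Op$, then $U^*=X$ for all $U\in\Op$.
\end{prop}

\begin{proof}
Weak mixing follows as in \cite[Proposition~3.3]{ZZ26}. Let $U_1,U_2,V_1,V_2\in\Op$. By minimality there is $k\in\Z$ with $G=V_1\cap T^kV_2\ne\varnothing$, and there is $t\ge0$ such that $T^{-t}G$ meets the nonempty set $U_1^*\cap(T^kU_2)^*$. For most $n$, both $T^{n+t}U_1$ and $T^{n+t+k}U_2$ then meet $G$, so $n+t\in N(U_1,V_1)\cap N(U_2,V_2)$.

Now define, for $m\ge0$,
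\[
\Phi_m(U,V)=V^*\cap\bigcap_{j=0}^mT^{-j}U^*.
\]
The values of $\Phi_0$ are nonempty by hypothesis. If all values of $\Phi_m$ are nonempty, then $\Phi_m$ satisfies the assumptions of Lemma~\ref{lem:key}, and so
\[
\Phi_{m+1}(U,V)=\Phi_m(U,V)\cap(T^{-m-1}U)^*\ne\varnothing\qquad(U,V\in\Op).
\]
By induction and compactness, $\bigcap_{j\ge0}T^{-j}U^*\ne\varnothing$. The closed set $U^*$ therefore contains a forward orbit, and equals $X$.
\end{proof}

\subsection{Separation of open sets}
From now on $T$ need not be invertible, and $T^{-n}U$ denotes a preimage.

\begin{cor}\label{cor:separation}
Let $(X,T)$ be minimal and not mixing along an infinite set $A\subset\N_0$, and let $\sigma\in\{1,-1\}$. There are $U_0,U_1\in\Op$, disjoint closed sets $D_0,D_1\subset X$ and an infinite $B\subset A$ such that
\begin{equation}\label{eq:separation}
T^{\sigma n}U_i\subset D_i\qquad(n\in B,\ i=0,1).
\end{equation}
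\end{cor}

\begin{proof}
We begin with a homeomorphism $T$. Then $T^{-1}$ also satisfies the hypotheses, so we may take $\sigma=1$. Choose $U,V\in\Op$ with $A\setminus N(U,V)$ infinite, and a nonprincipal ultrafilter $p$ containing this set. Then $U^*$ misses $V$, so Proposition~\ref{prop:full} gives $U_0,U_1\in\Op$ with $U_0^*\cap U_1^*=\varnothing$. Take open sets $G_i\supset U_i^*$ with disjoint closures $D_i$. Lemma~\ref{lem:limits}(2), applied to $X\setminus G_i$, shows that $T^nU_i\subset G_i$ for most $n$. The set $B$ of $n\in A$ for which both inclusions hold belongs to $p$, and is therefore infinite.

In general, the natural extension is minimal, and it is not mixing along $A$ because its factor $(X,T)$ is not. The case just proved gives sets $\widehat U_i,\widehat D_i\subset\widehat X$ and $B\subset A$. By (E1) and (E2), for some $m$ there are $U_i\in\Op$ with $\pi_m^{-1}U_i\subset\widehat U_i$, and the closed sets $D_i=\pi_m\widehat D_i$ are disjoint. For either sign and $n\in B$,
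\[
T^{\sigma n}U_i=\pi_m\bigl(\widehat T^{\sigma n}\pi_m^{-1}U_i\bigr)\subset D_i.\qedhere
\]
\end{proof}

\section{Binary covers}\label{sec:binary}

\subsection{Bounded complexity and entropy}
As in \cite[Lemma~4.1]{ZZ26}, separated preimages give a cover of bounded complexity.

\begin{lem}\label{lem:binary}
Let $(X,T)$ be minimal and not mixing along an infinite set $A\subset\N_0$. Then there are a standard binary cover $\alpha$ and an infinite $B\subset A$ with $c_\alpha(F)=2$ for all nonempty finite $F\subset B$.
\end{lem}

\begin{proof}
Apply Corollary~\ref{cor:separation} with $\sigma=-1$. Since $T$ is onto, $U_0$ and $U_1$ are disjoint. Take closed sets $K_i\subset U_i$ with nonempty interior. Then $\alpha=\{X\setminus K_0,X\setminus K_1\}$ is a standard binary cover, and
\[
X\setminus D_i\subset\bigcap_{n\in B}T^{-n}(X\setminus K_i)\qquad(i=0,1).
\]
The two sets on the left cover $X$, so $c_\alpha(F)\le2$. Equality holds because no set $T^{-n}K_i$ is empty.
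\end{proof}

Such a cover has zero entropy; compare \cite[Theorem~7.1]{HLY12}. To see this, we use the classical random method of covering an interval by few translates of a large finite set; see \cite{BJR11} for an account of such coverings.

\begin{lem}\label{lem:entropy}
Let $\alpha$ be a standard binary cover. If $c_\alpha(F)\le2$ for finite sets $F\subset\N_0$ of arbitrarily large cardinality, then $h(T,\alpha)=0$.
\end{lem}

\begin{proof}
Fix such a set $F$ and a number $q\in(0,1)$. Form a random subset $R$ of $I=\{0,\ldots,\ell-1\}$ by including each element independently with probability $q$, and let $E=I\setminus(R+F)$. Then $I$ is covered by $|R|$ translates of $F$ and $|E|$ singletons, so \eqref{eq:submult} gives
\[
\log_2c_\alpha(I)\le|R|+|E|.
\]
If $\max F\le j<\ell$, then $j-F\subset I$, and so $j\in E$ with probability $(1-q)^{|F|}$. Taking expectations, we obtain
\[
\log_2c_\alpha(I)\le q\ell+(1-q)^{|F|}\ell+\max F.
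\]
Hence $h(T,\alpha)\le\bigl(q+(1-q)^{|F|}\bigr)\log2$. Let $|F|\to\infty$ and then $q\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:upe}}]
If a minimal system is not mixing, then Lemma~\ref{lem:binary} with $A=\N_0$ and Lemma~\ref{lem:entropy} give a standard binary cover of zero entropy. So the system does not have UPE.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Given Corollary~\ref{cor:separation}, the remaining steps are routine and follow \cite{ZZ26}.

\begin{proof}
Suppose that (1) fails. Corollary~\ref{cor:separation} with $\sigma=1$ gives
\[
\dist(T^nU_0,T^nU_1)\ge\dist(D_0,D_1)>0\qquad(n\in B),
\]
so (2) fails. Lemma~\ref{lem:binary} gives the last assertion of the theorem, so (3) fails. Now use Corollary~\ref{cor:separation} with $\sigma=-1$. For $b<c$ in $B$,
\[
T^{-b}\bigl(U_0\cap T^{-(c-b)}U_1\bigr)\subset D_0\cap D_1=\varnothing.
\]
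Since $T$ is onto, $c-b\notin N(U_0,U_1)$. Thus (4) fails, and so does (5), as the sets $U_0\times X$ and $U_1\times X$ show.

Suppose that (1) holds. Any given open ball meets both $T^nU$ and $T^nV$ for all large $n\in A$, which proves (2). For (3), write $\alpha=\{C_0,C_1\}$ and $V_i=X\setminus\overline{C_i}\in\Op$. Mixing along $A$ lets us pick $t_1<t_2<\cdots$ in $S$, one at a time, so that all the open sets
\[
\bigcap_{j=1}^kT^{-t_j}V_{\omega_j}\qquad(\omega\in\{0,1\}^k,\ k\ge1)
\]
are nonempty. The set indexed by $\omega$ can meet $\bigcap_{j=1}^kT^{-t_j}C_{\eta_j}$ only if $\eta_j=1-\omega_j$ for all $j$. Hence $c_\alpha(\{t_1,\ldots,t_k\})=2^k$, which proves (3). Finally, if $A=\N_0$, then all return-time sets of nonempty open sets under $T$ and $T\times T$ are cofinite. The difference set of an infinite set is unbounded, so (4) and (5) hold.
\end{proof}

\end{document}
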